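# A short proof of coarse non-separation for symmetric spaces and buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bensaid, Genevois and Tessera proved that symmetric spaces of non-compact type other than $\mathbb H^2_{\mathbb R}$, thick Euclidean buildings of higher rank, and Bourdon's buildings can be coarsely separated only by families of exponential growth. The same holds for their products with any graph of bounded degree. We give a short proof that uses only the Iwasawa decomposition and textbook facts about buildings, and makes no distinction between rank one and higher rank. It extends to every thick building with bounded panels and one-ended Weyl group. It also gives their companion theorems on horocyclic products and nilpotent Lie groups.

## 1. Introduction

Graphs are connected, have bounded degree, and are identified with their vertex sets. Products carry the $\ell^1$ metric. We use the definitions of [BGT24, §1.1].

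Write $S^{+L}$ for the $L$-neighbourhood of $S$. A family $\mathcal S$ of subsets of a graph $X$ *coarsely separates* $X$ if there is $L\ge0$ with the following property: for every $D$ there is $S\in\mathcal S$ such that two components of $X\setminus S^{+L}$ contain points at distance at least $D$ from $S$. The *growth* of $\mathcal S$ is
$$V_{\mathcal S}(R)=\sup\{\,|S\cap B(s,R)| : S\in\mathcal S,\ s\in S\,\}.$$

A graph belongs to $\mathfrak M_{\exp}$ if every coarsely separating family satisfies $V_{\mathcal S}(R)\ge ce^{cR}$ for some $c>0$ and all large $R$. The class $\mathfrak M_Q$ is defined likewise, with the bound $cR^Q$. A metric space belongs to one of these classes if it is quasi-isometric to a graph that does.

**Theorem A** ([BGT24, Theorem 1.3]). *The following spaces, and their products with any graph, belong to $\mathfrak M_{\exp}$:*

1. *symmetric spaces of non-compact type other than $\mathbb H^2_{\mathbb R}$;*
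2. *thick Euclidean buildings of rank at least $2$ with cocompact affine Weyl group;*
3. *Bourdon's hyperbolic buildings $I_{p,q}$, with $p\ge5$ and $q\ge3$.*

As in [BGT24], bounded geometry is understood, since it is part of the definition of $\mathfrak M_{\exp}$. In item 2 it means that the building is discrete and its panels have bounded size. Otherwise the trees transverse to the walls would branch densely or with unbounded valence, and the building would not be quasi-isometric to a graph of bounded degree.

### Earlier proofs

The proof in [BGT24] reduces Theorem A to lower bounds on cuts of "persistent families" of sets. These bounds come from Cheeger constants and $L^1$-Poincaré constants.

- For rank one and for Bourdon's buildings, it uses the boundary Poincaré inequalities of Jerison and of Bourdon–Pajot, together with the discretisation theory of [HMT20]. A second proof in rank one uses horospheres and an isoperimetric inequality from [HMT20].
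- In higher rank, it counts paths in products of trees, following [BST12, HMT22]. It then applies the theorem of Bensaid and Nguyen [BN24], which extends work of Fisher and Whyte, that such products embed quasi-isometrically in the spaces concerned.

More recently, [BGT26a] characterised the hyperbolic groups that are coarsely separated by a family of subexponential growth. This gives another route to the hyperbolic cases. It uses persistent families and a theorem of Lazarovich, Margolis and Mj on separating sets in the boundary. The sequel [BGT26b] quotes Theorem A for products of trees. I know of no other proof in higher rank.

### What is new

The proof below uses none of those results. It needs no boundaries, Poincaré inequalities, cut estimates or embeddings of products of trees. It has three parts.

- An elementary criterion (§2): it suffices to join two independent random points, attached to adjacent vertices, by a path that is unlikely to visit any given vertex. Products are handled at the same time.
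- In a symmetric space, the path is an L-shaped path in an exponentially distorted plane (§3).
- In a building, the path runs along spheres in random apartments (§4).

The argument for buildings proves the following statement, which to my knowledge is new in this generality. The case of hyperbolic graph products of finite groups is in [BGT26a].

**Theorem B.** *Let $\Delta$ be the chamber graph of a thick building with panels of bounded size and with infinite, finitely generated Weyl group $W$. Then $\Delta\in\mathfrak M_{\exp}$ if and only if $W$ is one-ended. In that case $\Delta\times Y\in\mathfrak M_{\exp}$ for every graph $Y$.*

Section 5, which is not needed for Theorem A, derives the other two non-separation theorems of [BGT24] from the same criterion. The embedding theorem for wreath products in [BGT24] is an independent result and is not treated here.

### Credit for ideas

Following a majority component along a path, and exploiting the distortion of horospheres, both come from [BGT24, Proposition 3.3 and §3.3.2]. Bounding separators by random paths of low congestion is classical; see [BST12, HMT22] for its use in this subject. Our random apartments are a version of the prouniform measures of [BCL19, BFL23]. Connectedness of thickened spheres is known for all one-ended finitely presented groups [Gou14]. We prove the versions that we need.

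## 2. The criterion

A set $Z$ *separates* two vertices if every path between them meets $Z$. This includes the case where one of them lies in $Z$.

**Definition.** Let $\varepsilon$ be a positive function. An infinite graph $X$ is *$\varepsilon$-linked* if there is a constant $C$ with the following property. For every integer $r\ge1$ there are independent random vertices $u_x\in B(x,Cr)$, one for each $x\in X$, such that
$$\mathbb P[Z\text{ separates }u_x\text{ from }u_{x'}]\le C\varepsilon(r)\,|Z\cap B(x,Cr)|\tag{1}$$
for all adjacent $x,x'$ and all $Z\subset X$.

**Lemma 1.** *Let $X$ be $\varepsilon$-linked and let $Y$ be any graph, possibly a point. Suppose that $\mathcal S$ coarsely separates $X\times Y$, with constant $L$. Let $\beta$ bound the size of the $L$-balls of $X\times Y$. Then for every integer $r\ge1$,*
$$V_{\mathcal S}(2Cr+2L)\ge\frac1{3C\beta\,\varepsilon(r)}.$$

*Proof.* Fix $r$ and put $\eta=C\beta\,\varepsilon(r)\,V_{\mathcal S}(2Cr+2L)$. We must show that $\eta\ge1/3$.

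Choose $S\in\mathcal S$ and points $p,p'$ at distance more than $Cr+L$ from $S$, lying in different components of the complement of $Z=S^{+L}$. A ball of radius $Cr$ contains at most $\beta V_{\mathcal S}(2Cr+2L)$ points of $Z$. So for each slice $Z_y=\{x:(x,y)\in Z\}$, the right side of (1) is at most $\eta$.

Let $U$ be the component containing $p$, and define
$$f(x,y)=\mathbb P[(u_x,y)\in U].$$
Then $f(p)=1$ and $f(p')=0$.

Let $x,x'$ be adjacent, and put $a=f(x,y)$ and $b=f(x',y)$. If exactly one of $(u_x,y)$ and $(u_{x'},y)$ lies in $U$, then $Z_y$ separates $u_x$ from $u_{x'}$. By independence,
$$a(1-b)+b(1-a)\le\eta.$$
The left side is at least $|a-b|$, and also at least $\min(a,1-a)$. Thus $f$ changes by at most $\eta$ along edges in the $X$ direction, and takes no value strictly between $\eta$ and $1-\eta$.

Let $y,y'$ be adjacent. If $(u_x,y)\in U$ and $(u_x,y')\notin U$, then $u_x\in Z_{y'}$. By (1) this has probability at most $\eta$. So $f$ also changes by at most $\eta$ along edges in the $Y$ direction.

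Along a path from $p$ to $p'$, the function $f$ goes from $1$ to $0$ in steps of size at most $\eta$ while avoiding $(\eta,1-\eta)$. Hence $1-2\eta\le\eta$. ∎

Since $V_{\mathcal S}$ is monotone, we get $X\times Y\in\mathfrak M_{\exp}$ when $\varepsilon(r)=e^{-cr}$ with $c>0$, and $X\times Y\in\mathfrak M_Q$ when $\varepsilon(r)=r^{-Q}$.

**Rounding.** To treat a metric space $M$, we take a net $X\subset M$ that becomes a graph quasi-isometric to $M$ when nearby points are joined. In a Lie group with a left-invariant Riemannian metric, take a maximal $1$-separated set and join points at distance at most $3$. Round each point of $M$, measurably, to a nearby vertex.

Call a finite sequence with steps of size $O(1)$ a *chain*. Every chain in $M$ is followed at bounded distance by a path in $X$ between its rounded endpoints. By the union bound, $X$ is therefore $\varepsilon$-linked if for each $r$ there are independent random points $u_x\in M$ satisfying:

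> **(∗)** For adjacent $x,x'$, there is a random chain from $u_x$ to $u_{x'}$ inside $B(x,O(r))$ which, for each fixed $K$, meets any given ball of radius $K$ with probability $O(\varepsilon(r))$.

Here and below, implied constants depend only on the space and on $K$.

## 3. Symmetric spaces

**Proposition 2.** *A symmetric space $M\neq\mathbb H^2_{\mathbb R}$ of non-compact type satisfies (∗) with $\varepsilon(r)=e^{-r}$.*

*Proof.* By the Iwasawa decomposition [Hel78, Chapter VI], $M$ is isometric to a group $G=N\rtimes A$ with a left-invariant Riemannian metric. The Lie algebra $\mathfrak n$ is the sum of the positive root spaces of $\mathfrak a$, and $\exp:\mathfrak n\to N$ is a diffeomorphism. The roots span $\mathfrak a^*$, so $\dim\mathfrak a\le\dim\mathfrak n$. Since $\dim M\ge3$, it follows that $\dim\mathfrak n\ge2$.

Fix $H$ in the open positive chamber of $\mathfrak a$. Order a basis of $\mathfrak n$ consisting of root vectors so that
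$$[H,e_i]=\lambda_ie_i,\qquad\lambda_1\ge\lambda_2\ge\dots>0.$$
The bracket $[e_j,e_i]$ lies in the eigenspace for $\lambda_i+\lambda_j>\lambda_i$, hence in the span of $e_1,\dots,e_{i-1}$. Therefore
$$E=\operatorname{span}(e_1,e_2)\cong\mathbb R^2$$
is an abelian ideal of $\mathfrak n+\mathfrak a$. It has two properties.

**(a)** *If $v\in E$ and $|v|=O(e^r)$, then $d(1,\exp v)=O(r)$.* Indeed,
$$\exp v=\exp(tH)\,\exp\!\big(e^{-\lambda_1t}v_1e_1+e^{-\lambda_2t}v_2e_2\big)\,\exp(-tH),$$
and the middle factor is bounded when $t=r/\lambda_2$.

**(b)** *The set $\{v\in E:x\exp v\in B(z,K)\}$ has diameter $O(1)$, uniformly in $x,z\in G$.* Indeed, $d(x\exp v,x\exp w)=d(1,\exp(w-v))$, and $\exp:E\to G$ is proper.

Define $u_x=x\exp v$, with $v$ uniform in the square $[0,e^r]^2\subset E$. Let $x'=xh$ be adjacent to $x$, so that $d(1,h)\le3$. Then
$$u_{x'}=xh\exp v'=x\exp(w)\,h,\qquad w=\operatorname{Ad}(h)v'\in E.$$
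The maps $\operatorname{Ad}(h)|_E$ lie in a fixed compact subset of $\mathrm{GL}_2(\mathbb R)$. So $w$, like $v$, has norm $O(e^r)$ and density $O(e^{-2r})$. Each coordinate of $v$ and of $w$ therefore has density $O(e^{-r})$.

Let $\ell$ be the path in $E$ that goes horizontally from $v$ to $(w_1,v_2)$, and then vertically to $w$. Our chain follows $x\exp(\ell)$ and ends with one step, of size at most $3$, to $u_{x'}$. By (a), it stays in $B(x,O(r))$.

By (b), the chain can meet a given ball of radius $K$ only if $\ell$ meets a certain fixed square $J_1\times J_2$ of side $O(1)$. This requires $v_2\in J_2$ or $w_1\in J_1$, which has probability $O(e^{-r})$. ∎

## 4. Buildings

Let $(W,I)$ be a Coxeter system with $I$ finite. We view $W$ as its Cayley graph, with word length $|w|$. Lengths of adjacent elements differ by exactly one.

Let $\Delta$ be the chamber graph of a building of type $(W,I)$. Its Weyl distance $\delta:\Delta\times\Delta\to W$ satisfies $\delta(y,x)=\delta(x,y)^{-1}$ and $d(x,y)=|\delta(x,y)|$. For $s\in I$, call $y$ an *$s$-neighbour* of $x$ if $\delta(x,y)=s$. A chamber and its $s$-neighbours form a *panel*. The building is *thick* if every panel has at least three chambers.

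For $F\subset W$, a map $\varphi:F\to\Delta$ is an *isometry* if $\delta(\varphi(v),\varphi(w))=v^{-1}w$ for all $v,w\in F$. An *apartment* is an isometry defined on all of $W$.

We use four textbook facts [AB08, Chapters 2, 3 and 5].

- **(F1)** Let $\delta(x,y)=w$. Each $s$-neighbour $y'$ of $y$ has $\delta(x,y')\in\{w,ws\}$. The value is $ws$ for every such $y'$ if $|ws|>|w|$, and for exactly one if $|ws|<|w|$.
- **(F2)** Every isometry from a subset of $W$ extends to an apartment.
- **(F3)** The edges $\{w,ws\}$ with a given value of $wsw^{-1}$ form a *wall*. Removing a wall splits $W$ into two sides. For any edge $\{w,ws\}$ of the wall, these sides are the elements closer to $w$ and the elements closer to $ws$. A geodesic crosses each wall at most once.
- **(F4)** If $J\subset I$ and $|ws|<|w|$ for all $s\in J$, then $\langle J\rangle$ is finite and $w$ is the unique longest element of $w\langle J\rangle$.

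Taking $J=I$ in (F4) shows that, when $W$ is infinite, every geodesic can be prolonged at either end.

For the next three results, assume that $W$ is one-ended and that $\Delta$ is thick, with panels of bounded size. Let $m\ge1$ be the largest finite order of a product $st$ with $s,t\in I$. Fix $r\ge1$ and put
$$\Sigma=\{w\in W:r\le|w|\le r+m\}.$$

**Lemma 3.** *$\Sigma$ is connected.*

*Proof.* Since geodesics can be prolonged, every component of $\{|w|\ge r\}$ is infinite. As $W$ is one-ended, this set is connected.

Join two points of $\Sigma$ by a path in this set. Suppose that a longest element $w$ on the path has $|w|>r+m$. Its neighbours $ws$ and $wt$ on the path are shorter. If $s=t$, delete the backtrack. Otherwise, by (F4), $w\langle s,t\rangle$ is a cycle with at most $2m$ vertices, and its vertices other than $w$ have lengths in $[|w|-m,|w|-1]$. Reroute the path round the other side of this cycle.

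Each move removes one visit to the top level and keeps the path in $\{|w|\ge r\}$. After finitely many moves the path lies in $\Sigma$. ∎

**Lemma 4** (random apartments). *Let $F_0$ be $\{1\}$ or an edge $\{1,s\}$. Every isometry $\varphi_0:F_0\to\Delta$ extends to a random apartment $\varphi$ with the following properties.*

1. *On any geodesic segment containing $F_0$, the map $\varphi$ is a random walk in both directions. That is, at each step $w\to wt$ away from $F_0$, the chamber $\varphi(wt)$ is chosen uniformly among the $t$-neighbours of $\varphi(w)$, independently of earlier choices.*
2. *For every $Z\subset\Delta$,*
$$\mathbb P[\varphi(\Sigma)\text{ meets }Z]\le2^{1-r}\,|Z\cap B(\varphi_0(1),r+m)|.$$

*Proof.* We first check that an isometry $\varphi$ sends edges of the same wall into panels of the same size. Let $\{v,vs\}$ and $\{w,wt\}$ be two such edges, with $v$ and $w$ on the same side. Put $g=v^{-1}w$. Then $sg=gt$, and this element is longer than $g$. By (F1), each $s$-neighbour $y$ of $\varphi(v)$ has $\delta(y,\varphi(w))=gt$. By (F1) again, exactly one $t$-neighbour $z$ of $\varphi(w)$ has $\delta(y,z)=g$. By symmetry, $y\mapsto z$ is a bijection. Write $q_\varphi(\omega)+1$ for the common size of the panels along a wall $\omega$.

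Now let $F\supset F_0$ be finite and connected. Give each isometry $\varphi:F\to\Delta$ extending $\varphi_0$ the weight
$$\prod_\omega q_\varphi(\omega)^{-1},$$
where $\omega$ runs over the walls containing an edge of $F$ but no edge of $F_0$.

Add to $F$ a new vertex $wt$, with $w\in F$, and let $\omega$ be the wall of $\{w,wt\}$. A wall contains an edge of a connected set exactly when the set meets both its sides. So $\omega$ is the only wall that can be added to the product. There are two cases.

- If $F$ lies on one side of $\omega$, all its elements are closer to $w$ than to $wt$. By (F1), every $t$-neighbour of $\varphi(w)$ gives an extension of $\varphi$. These extensions share the weight of $\varphi$ equally.
- Otherwise, some element of $F$ is closer to $wt$ than to $w$. Then $\varphi$ has at most one extension by (F1), and at least one by (F2). This extension has the same weight as $\varphi$.

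The weights are thus probability measures, compatible under restriction. They define a random apartment. Along a geodesic only the first case occurs, which proves assertion 1.

For assertion 2, fix a chamber $z$. It can equal $\varphi(w)$ only for the single element $w=\delta(\varphi_0(1),z)$. Suppose that $w\in\Sigma$, so in particular $z\in B(\varphi_0(1),r+m)$. Take a geodesic from the vertex of $F_0$ farthest from $w$, through $F_0$, to $w$. It has at least $r-1$ random steps.

For the walk to end at $z$, every step must move closer to $z$. By (F1) at most one choice does so, and by thickness there are at least two choices. Hence $\mathbb P[\varphi(w)=z]\le2^{1-r}$. Now sum over $z\in Z$. ∎

**Proposition 5.** *$\Delta$ is $\varepsilon$-linked with $\varepsilon(r)=2^{-r}$.*

*Proof.* Take independent random apartments $\varphi_x$ with $\varphi_x(1)=x$, as in Lemma 4. Fix any $w\in\Sigma$ and set $u_x=\varphi_x(w)$.

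Let $x'$ be an $s$-neighbour of $x$. Prolong the edge $\{1,s\}$ by $r$ steps at each end, to a geodesic
$$a,\ \dots,\ 1,\ s,\ \dots,\ sb.$$
Then $|a|=|b|=r$ and $|sb|=r+1$, so $a,b,sb\in\Sigma$.

Let $\psi$ be the random apartment of Lemma 4 with $\psi(1)=x$ and $\psi(s)=x'$. The pairs
$$(\varphi_x(a),\varphi_{x'}(b))\qquad\text{and}\qquad(\psi(a),\psi(sb))$$
have the same law. Indeed, each consists of the endpoints of independent random walks from $x$ and $x'$ along the same two reduced words.

If $Z$ separates $u_x$ from $u_{x'}$, then it separates two consecutive terms of
$$\varphi_x(w),\quad\varphi_x(a),\quad\varphi_{x'}(b),\quad\varphi_{x'}(w).$$
Since $\Sigma$ is connected, the probabilities of these three events are at most the probabilities that $Z$ meets $\varphi_x(\Sigma)$, $\psi(\Sigma)$ and $\varphi_{x'}(\Sigma)$, respectively. By Lemma 4,
$$\mathbb P[Z\text{ separates }u_x\text{ from }u_{x'}]\le6\cdot2^{-r}\,|Z\cap B(x,r+m+1)|.$$
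This is (1), with $C=\max(6,m+2)$. ∎

**Proof of Theorem B.** If $W$ is one-ended, apply Proposition 5 and Lemma 1.

Otherwise, the complement of some ball about $1$ in $W$ has two infinite components. For a chamber $x$, the map $\delta(x,\cdot):\Delta\to W$ is onto, is $1$-Lipschitz, and preserves distance from the base point. So the complement of some ball about $x$ also has two infinite components. A finite set then coarsely separates $\Delta$. ∎

**Proof of Theorem A.** Item 1 follows from Proposition 2 and Lemma 1.

The buildings in items 2 and 3 are thick, have panels of bounded size, and are quasi-isometric to their chamber graphs. (The panels of $I_{p,q}$ have $q\ge3$ chambers.) Their Weyl groups act properly and cocompactly on $\mathbb R^n$ with $n\ge2$, or on $\mathbb H^2_{\mathbb R}$, so they are one-ended. Theorem B applies. ∎

## 5. The two companion theorems

**Theorem C** ([BGT24, Theorem 1.5]). *A connected nilpotent Lie group $G$ of growth degree $Q\ge2$, and its product with any graph, belong to $\mathfrak M_{Q-1}$.*

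*Proof.* We verify (∗) by the usual translation argument behind Poincaré inequalities on groups; compare [CSC93]. Haar measure on $G$ is bi-invariant. Let $\nu(r)$ be the measure of an $r$-ball, so that $\nu(r)\asymp r^Q$ for $r\ge1$.

Take $u_x$ uniform in $B(x,r)$, and put $n=2r+3$. For each $g\in B(1,n)$ choose, measurably, points $1=g_0,\dots,g_n=g$ with steps of size at most $1$. For adjacent $x,x'$, use the chain $(u_xg_i)_i$ with $g=u_x^{-1}u_{x'}$.

The pair $(u_x,g)$ has density at most $\nu(r)^{-2}$. For fixed $g$ and $i$, the set $\{u:ug_i\in B(z,K)\}$ has measure $\nu(K)$. So the chain meets $B(z,K)$ with probability at most
$$(n+1)\,\nu(n)\,\nu(K)\,\nu(r)^{-2}=O(r^{1-Q}).$$
Apply Lemma 1. ∎

For $i=1,2$, let $Y_i$ be a regular tree of valence at least $3$ or a rank one symmetric space of non-compact type. Let $h_i$ be a Busemann function on $Y_i$, signed so that it increases towards its centre $\xi_i$. We call $h_i$ the *height*, and call geodesics ending at $\xi_i$ *vertical*. The horocyclic product is
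$$M=Y_1\bowtie Y_2=\{(y,z)\in Y_1\times Y_2:h_1(y)+h_2(z)=0\}.$$

Points of $M$ at distance $d$ are joined in $M$ by a path of length at most $4d$: move each coordinate in turn along a geodesic, while the other compensates along a vertical line. So $M$ has a net as in §2.

**Theorem D** ([BGT24, Theorem 1.4]). *The space $Y_1\bowtie Y_2$, and its product with any graph, belong to $\mathfrak M_{\exp}$.*

*Proof.* For some $\lambda>0$, each $y\in Y_i$ has a *random descent*. By this we mean a random geodesic ray $\sigma$ such that, for every $z\in Y_i$,
$$d(\sigma(0),y)=O(1),\qquad h_i(\sigma(t))=h_i(y)-t,\qquad\mathbb P[\sigma(t)\in B(z,K)]=O(e^{-\lambda t}).$$

In a tree, choose each downward edge uniformly. In a symmetric space $NA$, use the notation of §3, with $H$ a unit vector and $h_i(n\exp tH)=t$. Put
$$\sigma(t)=y\exp(\theta e_1)\exp(-tH),\qquad\theta\text{ uniform in }[0,1].$$
At time $t$, the rays with parameters $\theta$ and $\theta'$ are at distance $d\big(1,\exp(e^{\lambda_1t}(\theta'-\theta)e_1)\big)$. So the condition $\sigma(t)\in B(z,K)$ confines $\theta$ to an interval of length $O(e^{-\lambda_1t})$.

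For $z\in Y_2$, let $\hat z$ be the point at distance $r$ from $z$ towards $\xi_2$. By convexity of the metric, $d(\hat z,\hat z')\le d(z,z')$. For a net point $x=(y,z)$, put $u_x=(\sigma_x(r),\hat z)\in M$, where the $\sigma_x$ are independent random descents, $\sigma_x$ starting from $y$.

Let $x'$ be adjacent to $x$, and let $\tau$ be a random descent from $\hat z$. Consider the chain
$$u_x;\quad(\sigma_x(r-t),\tau(t))\ \ (t=0,\dots,r);\quad(\sigma_{x'}(r-t),\tau(t))\ \ (t=r,\dots,0);\quad u_{x'}.$$
Its steps are bounded, and it lies in $B(x,O(r))$. The sum of the two heights stays bounded along it, so a bounded vertical adjustment puts it in $M$.

Each of its $O(r)$ points has a coordinate that has descended randomly for time at least $r/2$. The chain therefore meets a given ball of radius $K$ with probability $O(re^{-\lambda r/2})$. So (∗) holds with $\varepsilon(r)=e^{-\lambda r/3}$, and Lemma 1 applies. ∎
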